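\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hy}{\hat{y}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Topological recursion at roots of unity]{Topological recursion at roots of unity: a summation of the genus expansion for rational mirror curves}
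\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the genus expansion of the $n$-point differentials, $n\geq 2$, of a rational mirror curve is a $p$-integral power series in $q-1$, $q=e^\hbar$, for every prime $p$ of good reduction. We compute its $p$-adic sum at the roots of unity of $p$-power order in closed form, in terms of a Szeg\H{o} kernel on a cyclic cover. We also construct expansions at other roots of unity and prove that they satisfy the Frobenius gluing conditions of the Habiro ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Rational mirror curves}
Throughout the paper $k_1,\dots,k_s$ and $l_1,\dots,l_s$, $s\geq 3$, are integers with $\sum k_j=\sum l_j=0$ and all $k_j\neq 0$. We put $\Delta\coloneqq 2k_1\cdots k_s$ and $r\coloneqq\sum_{k_j>0}k_j$.

Consider an algebraically closed field in which $\Delta\neq 0$. A \emph{mirror curve} $C$ over this field is a projective line with distinct points $b_1,\dots,b_s$ and rational functions $X$, $Y$ with divisors $\sum k_jb_j$ and $\sum l_jb_j$, such that
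\begin{itemize}
\item the zeros of $d\log X$ are simple, and $d\log Y$ does not vanish at them;
\item $X$ and $Y$ generate the function field.
\end{itemize}
We write $P$ for the set of zeros of $d\log X$, and $U\coloneqq C\setminus P$. The \emph{symbols} of $C$ are the numbers
\begin{equation}
c_j\coloneqq(-1)^{k_jl_j}\,\frac{Y^{k_j}}{X^{l_j}}(b_j),\qquad j=1,\dots,s.
\end{equation}
Their product is $1$ by Weil reciprocity. A mirror curve over a complete local ring is defined in the same way, with the two conditions imposed on the closed fibre.

Every immersed rational curve in $(\mathbb{C}^*)^2$ with at least three ends takes this form after a change of framing $X\mapsto XY^f$. The Newton polygon is arbitrary. Thus the definition covers the toric Calabi-Yau threefolds without compact divisors, and also the maximal conifold points of those with compact divisors.

\subsection{Topological recursion}
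Suppose that the characteristic is zero, and let $\sigma$ be the local involution at $a\in P$ that preserves $X$. Starting from $\omega_{0,1}=\log Y\,d\log X$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$, the recursion of~\cite{EO07} produces the differentials
\begin{equation}
\omega_{g,1+|I|}(z_0,z_I)=\frac12\sum_{a\in P}\Res_{z\to a}\frac{\int_z^{\sigma z}\omega_{0,2}(\cdot,z_0)}{\omega_{0,1}(\sigma z)-\omega_{0,1}(z)}
\Big[\omega_{g-1,2+|I|}(z,\sigma z,z_I)+{\sum}'\omega_{g_1,1+|I_1|}(z,z_{I_1})\,\omega_{g_2,1+|I_2|}(\sigma z,z_{I_2})\Big].
\end{equation}
The primed sum runs over $g_1+g_2=g$, $I_1\sqcup I_2=I$, and omits the terms containing $\omega_{0,1}$. Our subject is the genus expansion
\begin{equation}\label{eq:genus}
\omega_n\coloneqq\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n},\qquad q=e^\hbar.
\end{equation}

Kramer, Popolitov, and Shadrin~\cite{KPS} showed that the recursion with $X=z(1-z^d)$ and $\omega_{0,1}=z^d\,d\log X$ computes the monotone $d$-orbifold Hurwitz numbers, and they read this as an instance of mirror symmetry in the sense of~\cite{BKMP}. Their data are the limit $\epsilon\to0$ of $X=z(1-z^d)/(1-\epsilon z^d)$, $Y=1/(1-\epsilon z^d)$, with $\omega_{0,1}$ divided by $\epsilon$. Statements of this kind are now known for large families of weighted Hurwitz numbers~\cite{BDKS} and for toric Calabi-Yau threefolds~\cite{EO15,FLZ}.

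All these theorems are identities of formal series in $\hbar$. The series~\eqref{eq:genus} is in general factorially divergent, cf.~\cite{BEG}, and it is a basic problem to say what it sums to. Near the large radius limit the topological vertex~\cite{AKMV} gives an answer degree by degree, as rational functions of $q$. This gives no sum at a fixed curve and fixed points $z_i$.

\subsection{The sum at a root of unity}
We solve the $p$-adic version of this problem. The answer uses two constructions.

The first one is a cyclic cover. Let $\zeta$ be a root of unity of order $m$ prime to $\Delta$, and choose $Q=(Q_1,\dots,Q_s)$ with $Q_j^m=c_j$ and $\prod Q_j=1$. Let $\tC$ be the smooth cover of $C$ given by $x^m=X$, and let $T$ be its deck transformation with $Tx=\zeta x$. There is one point over $b_j$, again denoted by $b_j$. Put $E\coloneqq\sum l_jb_j$ and
\begin{equation}\label{eq:beta}
\beta_j(q)\coloneqq(-1)^{k_jl_j}q^{(k_jl_j+1)/2}Q_j,
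\end{equation}
where fractional powers of $\zeta$ are taken in the group generated by $\zeta$. We show in proposition~\ref{prop:rigid} that there is a unique line bundle $L_0$ on $\tC$ with $\chi(L_0)=0$ and an isomorphism $\hy\colon T^*L_0\to L_0(-E)$ such that $\hy^m=Y$ and $x^{-l_j}\hy^{k_j}$ acts on the fibre at $b_j$ by $\beta_j(\zeta)$.

We call $(C,\zeta,Q)$ \emph{non-degenerate} if $H^0(L_0)=0$. This always holds for $\zeta=1$. In the non-degenerate case $L_0$ has a Szeg\H{o} kernel $S(z,z')$: the section of $L_0\boxtimes(L_0^{-1}\otimes\Omega)$ whose only singularity is $dz'/(z-z')$ on the diagonal. For $n\geq2$ we define
\begin{equation}
S_n(C,\zeta,Q)\coloneqq(-1)^{n-1}\sum_{n\text{-cycles }\gamma}\ \prod_{i=1}^nS(z_i,z_{\gamma(i)}).
\end{equation}

The second construction is a Frobenius twist. Let $p\nmid\Delta$ be a prime and let $R$ be a complete discrete valuation ring of characteristic zero with residue field $\overline{\mathbb{F}}_p$. We enlarge $R$ freely by finite extensions. A mirror curve over $\overline{\mathbb{Q}}$ defines a mirror curve $C$ over such a ring for all but finitely many $p$, the primes of good reduction. Let $N$ be a power of $p$. Raise all coefficients of the reduction of $C$ to the $N$-th power. By lemma~\ref{lem:lift}, the resulting curve has a unique lift $C^{(N)}$ to $R$ with symbols $c_j^N$. We denote its functions by $X^{(N)}$ and $Y^{(N)}$.

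On the complement of the residue discs of $P$ there is a unique analytic map $\varphi$ congruent to $z\mapsto z^N$ with $X^{(N)}(\varphi(z))=X(z)^N$. Thus $\iota\coloneqq(\varphi,X)$ maps this complement to the cover $x^N=X^{(N)}$ of $C^{(N)}$. We call a rational differential \emph{$p$-integral} if it is regular at the generic point of the closed fibre.

\begin{theorem}\label{thm:main}
Let $C$ be a mirror curve over $R$, and let $n\geq2$.
\begin{enumerate}
\item As a power series in $q-1$, the genus expansion $\omega_n$ has $p$-integral coefficients. In particular, it converges for $|q-1|_p<1$ outside the residue discs of $P$.
\item Let $\xi$ be a root of unity of order $N=p^\nu$, and let $c=(c_1,\dots,c_s)$. Then $(C^{(N)},\xi,c)$ is non-degenerate, and
\begin{equation}\label{eq:main}
\omega_n\big|_{q=\xi}=\iota^*S_n\big(C^{(N)},\xi,c\big).
\end{equation}
\item If $C$ is defined over $\overline{\mathbb{Q}}$, then all Taylor coefficients of $\omega_n$ at $q=\xi$ are algebraic differentials over $\overline{\mathbb{Q}}$.
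\end{enumerate}
\end{theorem}

For $\xi=1$, equation~\eqref{eq:main} only sees $\omega_{0,2}$. For every other $\xi$ its left hand side involves all genera. A non-zero element of $R[[q-1]]$ has finitely many zeros, so~\eqref{eq:main} determines all $\omega_{g,n}$, $n\geq2$, without any recursion. The first part of the theorem implies that the $\omega_{g,n}$ satisfy Kummer congruences in the genus.

\begin{corollary}\label{cor:kummer}
Let $n\geq2$, $e=2g-2+n$, and $e'=2g'-2+n$. Then $e!\,\omega_{g,n}$ is $p$-integral. If $e,e'\geq\nu\geq1$ and $e\equiv e'\bmod(p-1)p^{\nu-1}$, then $e!\,\omega_{g,n}\equiv e'!\,\omega_{g',n}\bmod p^\nu$.
\end{corollary}

\begin{example}
The conifold point of local $\PP^2$ is the curve $X+Y+1/XY=3$. It is parametrized by $X=(z-1)^3/(z^3-1)$, $Y=(z-\rho)^3/(z^3-1)$, where $\rho^2+\rho+1=0$. Its symbols are $(-1,-1,1)$, every prime $p\geq5$ is good, and $C^{(N)}\cong C$. So the sum of its genus expansion at a primitive $N$-th root of unity is given by a Szeg\H{o} kernel on the hyperelliptic curve $v^2=3x(4-x^N)$.
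\end{example}

\subsection{Other roots of unity}
Theorem~\ref{thm:main} is a part of a statement in which $q=1$ plays no special role. By a \emph{difference module} over a ring with a chosen unit $q$ we mean a vector bundle on the projective $x$-line together with a semilinear automorphism $\hy$ of its restriction to $x\neq0,\infty$, so that $\hy x=qx\hy$.

\begin{theorem}\label{thm:all}
To every triple $(C,\zeta,Q)$ over an algebraically closed field $F$ of characteristic zero one can attach a difference module $\cE(C,\zeta,Q)$ of rank $r$ over $F[[q-\zeta]]$, compatibly with extensions of $F$. If the triple is non-degenerate, this module defines power series $W_n(C,\zeta,Q)$ in $q-\zeta$, $n\geq2$, whose coefficients are rational differentials on $\tC^n$. They have the following properties.
\begin{enumerate}
\item The constant term of $W_n(C,\zeta,Q)$ is $S_n(C,\zeta,Q)$.
\item $W_n(C,1,c)=\omega_n$.
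\item Let $C$ be a mirror curve over $R$, and let $p\nmid m$. Then $\cE(C,\zeta,Q)$ has a model over $R[[q-\zeta]]$ whose re-expansion at $q=\zeta\xi$ is $\cE(C^{(N)},\zeta\xi,Q)$, for every $\xi$ of order $N=p^\nu$.
\item If, moreover, the reduction of $(C,\zeta,Q)$ is non-degenerate, then so are all triples $(C^{(N)},\zeta\xi,Q)$. The series $W_n(C,\zeta,Q)$ is then $p$-integral, and its re-expansion at $q=\zeta\xi$ is $\iota^*W_n(C^{(N)},\zeta\xi,Q)$, where $\iota=(\varphi,x)$.
\end{enumerate}
\end{theorem}

These results have analogues in three other subjects. In quantum topology, the perturbative series of a homology sphere is integral in $q-1$~\cite{Ohtsuki} and converges $p$-adically to the Witten-Reshetikhin-Turaev invariants~\cite{Rozansky}. Theorem~\ref{thm:main} is the corresponding statement for the B-model, with Szeg\H{o} kernels in the place of these invariants.

In arithmetic, collections of series at roots of unity that agree $p$-adically after a Frobenius twist define the Habiro rings of~\cite{GSWZ,GW}, which generalize the ring of~\cite{Habiro}. Parts (3) and (4) of theorem~\ref{thm:all} are these gluing conditions. If all $c_j=\pm1$, a case of the quantizability condition of~\cite{GS}, then $C$ is defined over a number field and $C^{(N)}$ is its conjugate under a power of the Frobenius automorphism, as in~\cite{GSWZ}.

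In spectral theory, it was observed in~\cite{HKT} that a quantized mirror curve at a root of unity is governed by a classical curve in the variables $x^N$, $\hy^N$. The same mechanism is familiar from the chiral Potts model~\cite{BazStr}. Theorem~\ref{thm:main} says which classical curve, and which line bundle, the topological recursion selects.

Our results do not cover curves of positive geometric genus, or $n=0,1$, and we make no claim about summation over $\mathbb{C}$. We also do not claim that the $W_n$ are themselves elements of a Habiro ring, since they may acquire denominators where a triple becomes degenerate.

\subsection{Proof}
We introduce a notion of quantum curve that makes sense over any complete local ring in which $q$ reduces to a root of unity, and we prove three things about it.
\begin{enumerate}
\item A quantum curve exists and is unique (proposition~\ref{prop:rigid}). Over $F[[q-\zeta]]$ this defines $\cE(C,\zeta,Q)$ and $W_n(C,\zeta,Q)$, and part (1) of theorem~\ref{thm:all} holds by construction.
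\item Over $F[[q-1]]$ its correlators satisfy the loop equations, and therefore they are equal to $\omega_n$ (proposition~\ref{prop:TR}). This is part (2).
\item The quantum curve over $R[[q-\zeta]]$, re-expanded at $\zeta\xi$, is a quantum curve for $C^{(N)}$ (proposition~\ref{prop:frob}). This gives parts (3) and (4).
\end{enumerate}
Theorem~\ref{thm:main} is the case $\zeta=1$. For its last part, note that by lemma~\ref{lem:lift} the curve $C^{(N)}$ is an isolated solution of a system of equations with algebraic coefficients, so it is defined over $\overline{\mathbb{Q}}$.

For corollary~\ref{cor:kummer}, write $\omega_n=\sum_i\alpha_i(e^\hbar-1)^i$ with $p$-integral $\alpha_i$. Then $e!\,\omega_{g,n}=\sum_i\alpha_i\sum_{j=0}^i(-1)^{i-j}\binom{i}{j}j^e$, where the inner sum vanishes for $i>e$. It remains to use that $j^e\equiv j^{e'}\bmod p^\nu$ for all $j$.\hfill$\Box$

\begin{remark}
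As in~\cite{KPS}, the recursion enters only through the loop equations of~\cite{BEO,BS}. The derivation of loop equations from a determinantal formula is due to Berg\`ere and Eynard~\cite{BE09,BBE}, and determinantal formulas for all rational spectral curves are proved in~\cite{ABDKS}. Quantum curves in characteristic zero are constructed from the recursion in~\cite{BouEyn,EGMO}. We repeat step (2) because we need the local structure of the kernel. The idea of controlling a quantization by its $p$-curvature, or by its support at roots of unity, goes back to~\cite{Kontsevich}. The new steps are (1) and (3).
\end{remark}

\subsection{Organization of the paper}
In section~\ref{sec:QC} we define quantum curves and prove that they are rigid. In section~\ref{sec:loop} we compare them with the topological recursion. In section~\ref{sec:frob} we study the passage from $\zeta$ to $\zeta\xi$.

\section{Quantum curves}\label{sec:QC}

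In this section $A$ is a complete Noetherian local ring with maximal ideal $\fm$ and algebraically closed residue field $\Bbbk$, and $\Delta$ is invertible in $A$. We begin with the classical rigidity statement, cf.~\cite{KO} for Harnack curves.

\begin{lemma}\label{lem:lift}
The map from mirror curves to their symbols, with values in the torus $\prod c_j=1$, is \'etale. In particular, a mirror curve over $\Bbbk$ has a unique lift to $A$ with prescribed lifts of the symbols of product $1$.
\end{lemma}

\begin{proof}
Fix $b_1,b_2,b_3$. The other points and the leading coefficients of $X$ and $Y$ are $s-1$ parameters, so it is enough to show that the differential of the map is injective. For a first order variation $\delta$ consider the form $\delta\log X\,d\log Y-\delta\log Y\,d\log X$. Its double poles at $b_j$ cancel, and its residue at $b_j$ is $-\delta\log c_j$. If all $\delta c_j$ vanish, then this form is zero. Hence
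\[
\frac{\delta\log X}{d\log X}=\frac{\delta\log Y}{d\log Y}.
\]
This vector field is regular on $U$ by the first expression, and at $P$ by the second one. It vanishes at $b_1,b_2,b_3$, so it is zero, and $\delta X=\delta Y=0$.
\end{proof}

\subsection{Definition}
Let $q\in A$ reduce to a root of unity of order $m$ prime to $\Delta$. Note that $m$ is invertible in $A$. Write $q=\zeta(1+h)$ with $\zeta^m=1$ and $h\in\fm$, and put $q^\alpha\coloneqq\zeta^\alpha(1+h)^\alpha$ for $\alpha\in\mathbb{Z}[1/\Delta]$. Let $C$ be a mirror curve over $A$, and let $Q_j^m=c_j$, $\prod Q_j=1$.

The cover $\tC$ is smooth over $A$. We denote by $\tP$ the preimage of $P$ and put $\tU\coloneqq\tC\setminus\tP$. Open subsets are understood as formal schemes, and all rings are completed $\fm$-adically. Near $b_j$ there is a local coordinate $w$ with $x=w^{k_j}$. Near $a\in\tP$ there is a local coordinate $t$ with $t^2=u\coloneqq x-x(a)$. We write $\cH_a$ for the completion of $A((t))$, and $\sigma t=-t$.

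The map $x$ is \'etale on $\tU\setminus\{b_j\}$. So the deck transformation of the closed fibre has a unique lift $T$ with $Tx=qx$. It extends over $b_j$ by $Tw=q^{1/k_j}w$. In the same way $T$ acts on $\bigoplus_a\cH_a$. It preserves the subring $\bigoplus_aA[[u]]$, but in general not $\bigoplus_aA[[t]]$.

\begin{definition}
A \emph{quantum curve} over $A$ consists of a line bundle $L$ on $\tU$, a $T$-semilinear bijection $\hy\colon L\to L(-E)$, and $A[[u]]$-submodules $\Lambda_a\subset L_a\coloneqq L\otimes\cH_a$, $a\in\tP$, such that:
\begin{enumerate}
\item[(Q1)] $\Lambda_a$ has a basis congruent to $(e,te)$ modulo $\fm$, for some generator $e$ of $L_a$;
\item[(Q2)] $\hy$ maps $\bigoplus_a\Lambda_a$ onto itself;
\item[(Q3)] $\hy^m\equiv Y$ modulo $\fm$;
\item[(Q4)] $x^{-l_j}\hy^{k_j}$ acts on the fibre of $L$ at $b_j$ by $\beta_j(q)$;
\item[(Q5)] $\chi(L_0)=0$, where $L_0$ is the line bundle on $\tC_\Bbbk$ glued from the reductions of $L$ and of the $\Lambda_a$.
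\end{enumerate}
\end{definition}

For $A=\Bbbk$ this is a pair $(L_0,\hy)$ as in the introduction. For an affine open subset $V$ of the $x$-line, define $\cE(V)$ by the exact sequence
\[
0\to\cE(V)\to L(x^{-1}V\cap\tU)\to\bigoplus_{x(a)\in V}L_a/\Lambda_a\to0.
\]
The last map is onto because it is onto modulo $\fm$. Over every Artinian quotient of $A$ the two terms on the right are flat. Hence $\cE$ is a flat deformation of $x_*L_0$, that is, a vector bundle of rank $r$. By Grothendieck's existence theorem, $(\cE,\hy)$ is an algebraic difference module over $A$.

If $H^0(L_0)=0$, then $x_*L_0\cong\cO(-1)^r$, and therefore $\cE\cong\cO(-1)^r$. This identifies all fibres of $\cE$ over $x\neq\infty$ with $A^r$. Away from $0$, $\infty$, and $x(\tP)$, the fibre $\cE_{x(z)}$ contains $L_z$ as a direct summand, with inclusion $\mathrm{in}_z$ and projection $\mathrm{pr}_z$. We define
\begin{equation}\label{eq:kernel}
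\cK(z,z')\coloneqq\mathrm{pr}_z\circ\mathrm{in}_{z'}\,\frac{dx(z')}{x(z)-x(z')},\qquad
W_n\coloneqq(-1)^{n-1}\sum_{n\text{-cycles }\gamma}\ \prod_{i=1}^n\cK(z_i,z_{\gamma(i)}).
\end{equation}
Since $H^0(\cE)=0$, the kernel $\cK(\cdot,z')$ is the only section of $L$ with the singularity $dz'/(z-z')$ whose expansions at $\tP$ lie in the $\Lambda_a$. In particular, modulo $\fm$ it is the Szeg\H{o} kernel of $L_0$.

\subsection{Reciprocity}
The following lemma is a version of Weil reciprocity for $q\neq1$.

\begin{lemma}\label{lem:recip}
Suppose that $(L,\hy,\Lambda)$ satisfies (Q1) and (Q2). Define $Q_j'\in A^\times$ by requiring that (Q4) holds with $Q_j'$ in the place of $Q_j$. Then $\prod_jQ_j'=q^{-\chi(L_0)}$.
\end{lemma}

\begin{proof}
Fix $j$ and omit it from the notation. Let $e$ generate $L$ at $b$, and write $\hy e=\gamma w^l(1+O(w))e$. For either sign of $k$, the operator $x^{-l}\hy^k$ acts on the fibre by $\gamma^kq^{l(k-1)/2}$. Thus
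\begin{equation}\label{eq:gamma}
\gamma^k=(-1)^{kl}q^{(l+1)/2}Q'.
\end{equation}
The point $b$ contributes a block with basis $w^ie$, $0\leq i<|k|$, to the completed stalk of $\cE$ at $0$ or $\infty$. The determinant of $\hy$ in this basis is the norm of $\gamma w^l(1+O(w))$ times $\prod_iq^{i/k}$. By~\eqref{eq:gamma}, its leading term is
\[
(-1)^lq^{(k+l)/2}Q'x^{l}\quad\text{if }k>0,\qquad\qquad(-1)^lq^{(k-l)/2}Q'^{-1}x^{-l}\quad\text{if }k<0.
\]
We have $\det\cE\cong\cO(d)$ with $d=\chi(L_0)-r$. Let $\delta$ generate it for $x\neq\infty$, so that $x^d\delta$ generates it at $\infty$. Put $\ell\coloneqq\sum_{k_j>0}l_j$. The function $x^{-\ell}\,\hy\delta/\delta$ is regular everywhere, so it is constant. Evaluating it at $0$ and at $\infty$, we get
\[
(-1)^\ell q^{(r+\ell)/2}\prod_{k_j>0}Q_j'=q^{-d}(-1)^\ell q^{(\ell-r)/2}\prod_{k_j<0}Q_j'^{-1}.\qedhere
\]
\end{proof}

\subsection{Rigidity}

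\begin{proposition}\label{prop:rigid}
For any $(A,q,C,Q)$ as above there is a quantum curve, and it is unique up to isomorphism.
\end{proposition}

\begin{proof}
First let $A=\Bbbk$. By Tsen's theorem, $Y$ is the norm of a rational function $f$ on $\tC$. So $\hy=fT$ satisfies $\hy^m=Y$, and by Hilbert's theorem 90 every semilinear operator with this property is conjugate to it. The order of $f$ at $b_j$ is $l_j$.

It remains to choose $L_0=\cO(D)$, where $T^*D-D=\operatorname{div}f$ away from the $b_j$. The orders of $f$ along a free orbit of $T$ add up to zero. Hence this equation has a solution, unique up to adding multiples of orbits. Since $m$ is odd, $(x^{-l_j}\hy^{k_j})^m=X^{-l_j}Y^{k_j}$, and so $Q_j'^m=c_j$. Adding $b_j$ to $D$ multiplies $Q_j'$ by $\zeta^{-1}$. Thus (Q4) can be satisfied, and it fixes the multiplicity of $b_j$ modulo $m$. Now $D$ is determined up to the pullback of a divisor on $C$. By lemma~\ref{lem:recip}, $m$ divides $\chi(L_0)$, so (Q5) can be satisfied as well. The remaining freedom is a divisor of degree zero on $C$. It is principal and does not change the isomorphism class.

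For general $A$ we pass to the limit over Artinian quotients. It is enough to prove the following: if $A$ is Artinian and $J\subset\fm$ is an ideal with $\fm J=0$, then a quantum curve over $A/J$ lifts to $A$, and any two lifts are related by an isomorphism that is the identity modulo $J$.

Since $\tU$ is affine, $L$ has a lift, unique up to isomorphism, and $\hy$ has a lift. We fix one. All other lifts of $\hy$ are $(1+f)\hy$ with $f\in J\otimes\cO(\tU_\Bbbk)$, and conjugation by $1+g$ replaces $f$ by $f+Tg-g$. As $m$ is invertible, we may assume that $f$ and $g$ are $T$-invariant, that is, $f,g\in J\otimes\cO(U_\Bbbk)$. Conditions (Q3) and (Q5) only involve the closed fibre.

Choose one point $a$ in each orbit of $T$ in $\tP$. By (Q2), the module $\Lambda_a$ determines the modules at the other points of the orbit, and the only condition on it is to be stable under $\eta\coloneqq\hy^m$. Modulo $\fm$, the operator $\eta$ is multiplication by $Y$, and $1,Y$ is a basis of $\Bbbk[[t]]$ over $\Bbbk[[u]]$. Fix an element $\bar v$ of the given module over $A/J$ that reduces to $e$. A stable lift of this module contains a lift $v$ of $\bar v$, and then it is equal to
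\[
\Lambda(v)\coloneqq A[[u]]\,v\oplus A[[u]]\,\eta v.
\]
For an arbitrary lift $v$ we can write
\begin{equation}\label{eq:obstruction}
\eta^2v=\alpha v+\beta\,\eta v+o\,e,\qquad\alpha,\beta\in A[[u]],\quad o\in J\otimes\Bbbk((t)),
\end{equation}
where $\beta\equiv Y+\sigma Y$ modulo $\fm$. The module $\Lambda(v)$ is stable if and only if $o$ is regular.

Any other lift of $\bar v$ is $(1+g_a)v$ with $g_a\in J\otimes\Bbbk((t))$. The factor $1+g_a$ commutes with $\eta$, because $T^m$ is the identity modulo $\fm$. So it does not change $o$, and it replaces $\Lambda(v)$ by $(1+g_a)\Lambda(v)$. This module depends only on the polar part of $g_a$.

Replacing $\hy$ by $(1+f)\hy$ adds $mfYe$ to $\eta v$ and $2mfY^2e$ to $\eta^2v$. Hence it adds $mfY(Y-\sigma Y)$ to $o$. Both $Y-\sigma Y$ and $d\log X$ have a simple zero at $a$, so stability prescribes exactly the polar part of $f\,d\log X$ at $a$. The same replacement multiplies $Q_j'$ by $1+k_jf(b_j)$, so (Q4) prescribes the residue of $f\,d\log X$ at $b_j$.

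The forms $f\,d\log X$ are all the differentials on $\PP^1$ with arbitrary poles at $P$ and at most simple poles at the $b_j$. Therefore exactly one $f$ satisfies the conditions at $P$ and at $b_2,\dots,b_s$. By lemma~\ref{lem:recip} it also satisfies the condition at $b_1$. This proves existence. Two lifts with this $f$ differ by the polar parts of the $g_a$. These are the polar parts of a single $g\in J\otimes\cO(U_\Bbbk)$, and $1+g$ is the required isomorphism.
\end{proof}

\section{Loop equations}\label{sec:loop}

In this section $A=F[[\hbar]]$, where $F$ has characteristic zero, and $q=e^\hbar$. Thus $m=1$, $\tC=C$, $x=X$, and $Q=c$. We first write down the quantum curve explicitly.

Let $L$ be the bundle of half-differentials, that is, the restriction of $\cO(-1)$ to $U$. Let $\partial$ be the Lie derivative along $X\,d/dX$. This vector field is regular on $U$ and vanishes at the $b_j$, and $T=e^{\hbar\partial}$. Define
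\begin{equation}\label{eq:yhat}
\hy\coloneqq Y\exp\bigg(\sum_{i\geq1}\frac{\hbar^i\,\partial^i\log Y}{(i+1)!}\bigg)e^{\hbar\partial}.
\end{equation}

Near $a\in P$ put $\lambda\coloneqq\log(Y/Y(a))$ and $\nabla\coloneqq\hbar\partial+\lambda$. Adding a constant to $\log Y$ does not affect the recursion, so we take $\omega_{0,1}=\lambda\,d\log X$ there. Since $dY(a)\neq0$, we can replace $u$ by another local coordinate on the $x$-line such that $\omega_{0,1}=(y_0(u)+t)\,du$, where $t^2=u$ and $y_0\in F[[u]]$. The Airy equation $\hbar^2\psi''=u\psi$ has a formal solution $\psi=e^{2t^3/3\hbar}\,t^{-1/2}\phi(\hbar/t^3)$, where $\phi$ is a power series with $\phi(0)=1$. In the frame $\sqrt{du}$ we put
\[
v_0\coloneqq t^{-1/2}\phi(\hbar/t^3),\qquad v_1\coloneqq\Big(\hbar\frac{d}{du}+t\Big)v_0,\qquad\Lambda_a\coloneqq A[[u]]\,v_0\oplus A[[u]]\,v_1.
\]
These are elements of $L_a$, because $t^{-1/2}\sqrt{du}=\sqrt{2\,dt}$.

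\begin{lemma}
The triple $(L,\hy,\Lambda)$ is a quantum curve, and $\Lambda_a$ is stable under $\nabla$.
\end{lemma}

\begin{proof}
Conditions (Q1), (Q3), and (Q5) are clear. At $b_j$ the function $\partial\log Y$ takes the value $l_j/k_j$, and its further $\partial$-derivatives vanish. Also $e^{\hbar\partial}\sqrt{dw}=q^{1/2k_j}\sqrt{dw}$. So~\eqref{eq:gamma} holds with $Q_j'=c_j$, which is (Q4).

The Airy equation says that $(\hbar\,d/du+t)v_1=uv_0$. The operator $\nabla$ is a combination of $\hbar\,d/du+t$ and $1$ with coefficients in $A[[u]]$, so it preserves $\Lambda_a$. At each order in $\hbar$, the $t$-adic order of $\nabla^iv$ tends to infinity with $i$. Therefore $e^{\pm\nabla}$ are defined and preserve $\Lambda_a$. Finally, the operators $e^{\tau\nabla}$ and $\exp\big(\int_0^\tau e^{\tau'\hbar\partial}\lambda\,d\tau'\big)e^{\tau\hbar\partial}$ solve the same differential equation in $\tau$ and agree at $\tau=0$. At $\tau=1$ this gives $\hy=Y(a)e^\nabla$, and (Q2) follows.
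\end{proof}

\begin{proposition}\label{prop:TR}
For this quantum curve, $W_n=\omega_n$ for all $n\geq2$.
\end{proposition}

\begin{proof}
Since $H^0(\cO(-1))=H^1(\cO(-1))=0$, any collection of polar parts at $P$ belongs to a unique section of $L$. So we can correct the kernel $\sqrt{dz}\sqrt{dz'}/(z-z')$ order by order in $\hbar$ until its expansions in $z$ lie in the $\Lambda_a$. By the characterization of $\cK$ after~\eqref{eq:kernel}, this gives
\[
\cK(z,z')=\frac{\sqrt{dz}\sqrt{dz'}}{z-z'}+\kappa(z,z'),
\]
where $\kappa=O(\hbar)$ is regular on $U\times U$. Put $W_1\coloneqq\omega_{0,1}/\hbar+\kappa(z,z)$. For a finite set $I$ of extra variables, put
\[
\cK_I(z,z')\coloneqq(-1)^{|I|}\sum_{\text{orderings of }I}\cK(z,z_{i_1})\cK(z_{i_1},z_{i_2})\cdots\cK(z_{i_{|I|}},z').
\]
Then $W_{1+|I|}(z,z_I)=\cK_I(z,z)$ for $I\neq\emptyset$. If $|I|\geq2$, the residues at $z=z_i$ of the orderings that begin with $i$ and of those that end with $i$ cancel. A direct expansion shows that $W_2-\omega_{0,2}$ is also regular on the diagonal. So for every $n\geq1$ the difference $W_n-\omega_n$ is a power series in $\hbar$ whose coefficients are regular on $U^n$.

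Introduce commuting variables $\epsilon_i$ with $\epsilon_i^2=0$, and put $\cK^\epsilon\coloneqq\sum_I\epsilon^I\cK_I$ and $W_j^\epsilon\coloneqq\sum_I\epsilon^IW_{j+|I|}(\,\cdot\,,z_I)$. Then $W_2^\epsilon(z,z')=-\cK^\epsilon(z,z')\cK^\epsilon(z',z)$.

Fix $a\in P$ and generic points $z_i$, and work in the frame $\sqrt{du}$. Let $v(z)$ be the row $(v_0,v_1)$, and let $v^\vee(z)$ be the column with $v(z)v^\vee(z)=1$ and $v(\sigma z)v^\vee(z)=0$. The module $\Lambda_a$ is a direct summand of the completed stalk of $\cE$. In its basis, $\mathrm{pr}_z$ and $\mathrm{in}_z$ are given by $v(z)$ and $v^\vee(z)$. So~\eqref{eq:kernel} shows that for $z,z'$ near $a$
\[
\cK^\epsilon(z,z')=\frac{v(z)\,G(u,u')\,v^\vee(z')}{u-u'},
\]
where $G$ is a $2\times2$ matrix, regular in $u$ and $u'$, with $G(u,u)=1$. Stability under $\nabla$ means that $(\hbar\,d/du+y_0+t)v=vH(u)$ for a regular matrix $H$. Put $\Gamma(u)\coloneqq H(u)/\hbar+(\partial_uG)(u,u)$. Letting $z'$ tend to $z$ and to $\sigma z$, we find that
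\begin{equation}
\begin{pmatrix}W_1^\epsilon(z)&\cK^\epsilon(z,\sigma z)\\ \cK^\epsilon(\sigma z,z)&W_1^\epsilon(\sigma z)\end{pmatrix}
=\begin{pmatrix}v(z)\\ v(\sigma z)\end{pmatrix}\Gamma(u)\begin{pmatrix}v(z)\\ v(\sigma z)\end{pmatrix}^{-1}.
\end{equation}
We take the trace and the determinant and restore the frames. This gives the linear and the quadratic loop equations:
\begin{equation}\label{eq:loop}
W_1^\epsilon(z)+W_1^\epsilon(\sigma z)=O(t)\,dt,\qquad W_2^\epsilon(z,\sigma z)+W_1^\epsilon(z)W_1^\epsilon(\sigma z)=O(t^2)\,dt^2.
\end{equation}

The differentials $\omega_n$ of the topological recursion also satisfy~\eqref{eq:loop}, see~\cite{BEO} and~\cite[section 2]{BS}. Suppose that $W_n\neq\omega_n$ for some $n$. Let $\hbar^i$ be the lowest power that occurs in any of these differences, and let $D\neq0$ be its coefficient in $W_n-\omega_n$. The linear equation at order $\hbar^i$ and the quadratic one at order $\hbar^{i-1}$ give, in the first variable,
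\[
D(z)+D(\sigma z)=O(t)\,dt,\qquad\omega_{0,1}(\sigma z)D(z)+\omega_{0,1}(z)D(\sigma z)=O(t^2)\,dt^2.
\]
Hence $(\omega_{0,1}(\sigma z)-\omega_{0,1}(z))D(z)=O(t^2)\,dt^2$. The first factor is $-4t^2dt$, so $D$ is regular at every $a\in P$. Thus $D$ is a holomorphic differential on $\PP^1$, and $D=0$. This is a contradiction.
\end{proof}

\section{Frobenius gluing}\label{sec:frob}

In this section $C$ is a mirror curve over $R$, and $\zeta$ has order $m$ prime to $p\Delta$. We denote by $K$ the fraction field of $R$ and by $\varpi$ a uniformizer. Let $(L,\hy,\Lambda)$ be the quantum curve over $A=R[[q-\zeta]]$, and let $\cE$ be its difference module.

Let $\xi\in R$ have order $N=p^\nu$, $\nu\geq0$. Put $M\coloneqq mN$ and $q=\zeta\xi(1+h')$, so that $A=R[[h']]$. The fractional powers of $q$ defined over $A$ and over $\overline{K}[[h']]$ agree. We write $C'\coloneqq C^{(N)}$ and mark all objects related to this curve with a prime. Its symbols are $Q_j^M$, and $\tC'$ is the cover $x^M=X'$ over $\overline{K}$.

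Compose the covering $\tU_\Bbbk\to U_\Bbbk$ with $z\mapsto z^N$. Since $X'$ is \'etale on $U'\setminus\{b_j'\}$, this composition has a unique lift $\varphi\colon\tU\to U'$ with $\varphi^*X'=x^M$. It extends over $b_j$, where it is given by $w'=w^M$ for a local coordinate $w'$ with $X'=w'^{k_j}$. Away from the $b_j$, the map $\iota=(\varphi,x)$ identifies $\tU$ with the cover $x^M=X'$ of $U'$. Indeed, both are \'etale over the $x$-line, and they agree modulo $\varpi$ because the relative Frobenius of an \'etale map is an isomorphism. So $\iota$ identifies the generic fibre of $\tU$ with the part of $\tC'$ that lies over the complement of the residue discs of $P'$.

By the uniqueness of \'etale lifts, $\varphi$ commutes with the involutions $\sigma$ on the rings $\cH_a$, and at $h'=0$ we have $T^M=1$ and $\varphi\circ T=\varphi$. In particular, $\hy^M$ is a linear operator at $h'=0$. The main point is that it can be computed exactly.

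\begin{lemma}\label{lem:curv}
At $h'=0$ we have $\hy^M=\varphi^*Y'$.
\end{lemma}

\begin{proof}
The operator $\hy^M$ is multiplication by a function $\theta$ with divisor $ME$, and $\theta\equiv Y^N\equiv\varphi^*Y'$ modulo $\varpi$. It commutes with $\hy$, so $T\theta=\theta$. Locally, $\cO(\tU)$ is free over $\cO(U')$ with basis $x^i$ or $w^i$, $0\leq i<M$. The basis elements are eigenvectors of $T$ with distinct eigenvalues, and $R$ has no zero divisors. Hence the $T$-invariant functions are pullbacks from $U'$, and
\[
\theta=\varphi^*\big(Y'(1+f)\big),\qquad f\in\varpi\,\cO(U').
\]

Since $M$ is odd, $(x^{-l_j}\hy^{k_j})^M=x^{-Ml_j}\theta^{k_j}$. By (Q4), the value of this function at $b_j$ is $(-1)^{k_jl_j}Q_j^M$. This is also the value of $X'^{-l_j}Y'^{k_j}$ at $b_j'$. So $(1+f(b_j'))^{k_j}=1$, and therefore $f(b_j')=0$.

Let $a\in\tP$ lie over $a'\in P'$. The trace $\theta+\sigma\theta$ and the determinant $\theta\cdot\sigma\theta$ of $\hy^M$ on $\Lambda_a$ belong to $R[[u]]$. They are also pullbacks of elements of the completion of $R((u'))$. We have $\Bbbk[[u]]\cap\Bbbk((u'))=\Bbbk[[u']]$, so induction on the power of $\varpi$ shows that they belong to $R[[u']]$.

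Suppose that $f\neq0$, and write $f=\varpi^ig$ with $i\geq1$ and non-zero reduction $\bar g$. The trace and the norm of $Y'$ also lie in $R[[u']]$. Subtracting them, we see that
\[
Y'\bar g+\sigma(Y'\bar g)\qquad\text{and}\qquad\bar g+\sigma\bar g
\]
are regular at $a'$. Hence $(Y'-\sigma Y')\bar g$ is regular at $a'$, and so is $\bar g\,d\log X'$. This differential is also regular at the $b_j'$, where $\bar g$ vanishes. So it is holomorphic on $\PP^1_\Bbbk$, and $\bar g=0$. This is a contradiction.
\end{proof}

To move away from $h'=0$ we use the usual formal WKB decomposition.

\begin{lemma}\label{lem:wkb}
Let $B$ be a ring, and let $\eta$ be an operator on $B[[h']]^r$ that is semilinear over an automorphism of $B[[h']]$ fixing $h'$ and congruent to the identity modulo $h'$. Suppose that $\eta$ is diagonal modulo $h'$, and that the differences of its eigenvalues are units. Then the coordinate lines lift uniquely to $\eta$-stable direct summands.
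\end{lemma}

\begin{proof}
Let $\eta_0$ be the reduction of $\eta$. A change of basis $1+h'^iG$ changes the matrix of $\eta$ by $h'^i[\eta_0,G]$ modulo $h'^{i+1}$. The map $G\mapsto[\eta_0,G]$ is bijective on off-diagonal matrices. So at each order there is exactly one off-diagonal $G$ that removes the off-diagonal part of $\eta$.
\end{proof}

\begin{proposition}\label{prop:frob}
The difference module $\cE'\coloneqq\cE\otimes_A\overline{K}[[h']]$ is isomorphic to $\cE(C',\zeta\xi,Q)$. If $H^0(L_0)=0$, then $(C',\zeta\xi,Q)$ is non-degenerate, and the correlators of $(L,\hy,\Lambda)$, expanded in $h'$, are equal to $\iota^*W_n(C',\zeta\xi,Q)$.
\end{proposition}

\begin{proof}
By proposition~\ref{prop:rigid} for the ring $\overline{K}[[h']]$, it is enough to show that $\cE'$ comes from a quantum curve for $(C',\zeta\xi,Q)$. Put $\eta\coloneqq\hy^M$.

We start at the generic point. By lemma~\ref{lem:curv}, the characteristic polynomial of $\eta$ at $h'=0$ is that of $Y'$ over $\overline{K}(x)$. Indeed, the coefficients of both are rational functions, and they agree on an affinoid. The functions $x$ and $Y'$ generate $\overline{K}(\tC')$, so this polynomial is irreducible and its roots are distinct. Apply lemma~\ref{lem:wkb} over its splitting field and use Galois descent. We find that the generic fibre of $\cE'$ has a unique structure of a free rank one module over $\overline{K}(\tC')[[h']]$ for which $\eta$ is semilinear and $\eta\equiv Y'$ modulo $h'$. By uniqueness, $\hy$ is semilinear as well. The same uniqueness holds over $\overline{K}((x-x_0))$, for any point $x_0\in\PP^1(\overline{K})$.

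We claim that the completed stalk of $\cE'$ at $x_0$ is the direct sum of its components $\cE'_z$, where $z$ runs over the points of $\tC'$ over $x_0$. We also claim that $\cE'_z$ is free of rank one over $\widehat{\cO}_z[[h']]$ if $z\notin\tP'$, and that the same is true modulo $h'$ if $z\in\tP'$.

To prove this, enlarge $R$ so that $x_0$ is an $R$-point, and let $\bar x_0$ be its reduction. By the construction of $\cE$, its completed stalk at the closed point $\bar x_0$ is a direct sum over the points $\bar z$ of $\tC_\Bbbk$ over $\bar x_0$, compatibly with $\eta$. The completed stalk of $\cE'$ at $x_0$ is obtained from it by base change. We consider the summands one at a time.

If $\bar z\notin\tP$, the summand is the completed stalk of $L$ at $\bar z$. Since $\iota$ is an open embedding on the generic fibre, its base change is a sum of free rank one modules over the rings $\widehat{\cO}_z[[h']]$, where $z$ runs over the points over $x_0$ in the image of the residue disc of $\bar z$.

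If $\bar z=a\in\tP$, the summand is $\Lambda_a$. By lemma~\ref{lem:curv}, the eigenvalues of $\eta$ on it at $h'=0$ are $Y'$ and $\sigma Y'$. The function $Y'$ is injective on the residue disc of $a'$. So if $x_0^M\neq X'(a')$, the two eigenvalues are distinct at $x_0$, and lemma~\ref{lem:wkb} with $B=\overline{K}[[x-x_0]]$ splits the summand into two $\eta$-stable lines. If $x_0^M=X'(a')$, the summand belongs to a single point $z\in\tP'$. Modulo $h'$ it is a torsion-free module of rank one over the discrete valuation ring $\overline{K}[[x-x_0]][Y']=\widehat{\cO}_z$, so it is free.

In each case $\eta$ is semilinear for the structure we have found. So, by uniqueness, this structure agrees with the one at the generic point. This proves the claim.

Now let $L'$ be the line bundle on $\tC'\setminus\tP'$ with the generic fibre above and the completed stalks $\cE'_z$, and let $\Lambda'_z\coloneqq\cE'_z$ for $z\in\tP'$. The difference module of $(L',\hy,\Lambda')$ is $\cE'$. Condition (Q1) is a part of the claim, (Q2) holds because $\hy$ preserves $\cE'$ over $x\neq0,\infty$, and (Q3) holds by construction. The stalks at the $b_j$ are obtained from those of $L$ by base change, which gives $\hy L'=L'(-E)$ and (Q4). Finally, $\chi(\cE')=\chi(\cE)=0$ gives (Q5).

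If $H^0(L_0)=0$, then $\cE\cong\cO(-1)^r$, and so the same holds for $\cE'$. Hence $(C',\zeta\xi,Q)$ is non-degenerate. By the first case above, $\iota$ identifies the maps $\mathrm{pr}_z$ and $\mathrm{in}_z$ for $L$ with those for $L'$. So it identifies the correlators~\eqref{eq:kernel}.
\end{proof}

For $\xi=1$, the proposition says that $\cE$ is a model of $\cE(C,\zeta,Q)$ over $R[[q-\zeta]]$. It also says that $W_n(C,\zeta,Q)$ agrees with a series that is integral by construction. For general $\xi$ it computes the re-expansions of these objects. This proves parts (3) and (4) of theorem~\ref{thm:all}.

\end{document}
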